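\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\exd}{\,\|\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[A short proof of the quantitative Erd\H{o}s--Kac theorem]
{A short proof of the quantitative Erd\H{o}s--Kac theorem for additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be an additive function and let $J_n$ be uniform on $\{1,\dots,n\}$.
We give a short proof of the explicit Kolmogorov and Wasserstein bounds of Chen,
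Jaramillo and Yang for the normal approximation of $\psi(J_n)$. We delete one
random prime factor of $J_n$ and show by counting that the remaining integer
satisfies an approximate Stein identity. A single computation then gives both
bounds, with smaller constants and without the secondary error terms. The same
identity gives the corresponding Poisson approximations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A function $\psi:\N\to\R$ is additive if $\psi(jk)=\psi(j)+\psi(k)$ for all
coprime $j$ and $k$. The basic example is the number $\omega(k)$ of distinct
primes dividing $k$. This paper concerns the rate at which $\psi(J_n)$ becomes
Gaussian, where $J_n$ is uniform on $\{1,\dots,n\}$. We measure it in the
Kolmogorov and Wasserstein distances
\[
\dk(X,Y)=\sup_{z\in\R}\big|\Pb[X\le z]-\Pb[Y\le z]\big|,\qquad
d_1(X,Y)=\sup_{h}\big|\E[h(X)]-\E[h(Y)]\big|,
\]
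where $h$ ranges over the $1$-Lipschitz functions. Throughout, $N$ is a standard
Gaussian variable and $p,r$ are primes.

Chen, Jaramillo and Yang \cite{CJY} proved explicit bounds in both distances for
a large class of additive functions. Our purpose is to give a much shorter proof
of their main theorem. We first recall the earlier approaches, so that the origin
of each ingredient is clear.

\subsection{The number of prime factors}\

\smallskip
\noindent\textit{The Erd\H{o}s--Kac theorem and LeVeque's conjecture}\\
Erd\H{o}s and Kac \cite{EK} showed that
$(\omega(J_n)-\log\log n)/\sqrt{\log\log n}$ converges in law to $N$. LeVeque
\cite{LeV} conjectured that the Kolmogorov distance is
$O((\log\log n)^{-1/2})$. R\'enyi and Tur\'an \cite{RT} proved this by complex
analysis. Analytic methods also give rates for other additive functions
\cite[Chapter 20]{Ell} and refined Poisson approximations \cite{BKN}.

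\smallskip
\noindent\textit{The truncation perspective}\\
One may instead discard the large primes and treat the others as almost
independent. Kubilius \cite{Kub} did this with a sieve, and Harper \cite{Har}
with Stein's method; see also \cite{CJY2}. These arguments lose a factor
$\log\log\log n$ in the rate.

\smallskip
\noindent\textit{The coupling approach}\\
Arratia \cite{Arr} coupled the prime multiplicities of $J_n$ with independent
geometric variables, making $2+o(1)$ changes on average. One step of his
construction shows that $J_n$ is close in law to a harmonic integer $H_n$
multiplied by one random prime. Here $\Pb[H_n=k]$ is proportional to $1/k$ for
$k\le n$.

\subsection{General additive functions}\

\smallskip
\noindent\textit{The conditioned independence approach}\\
The proof in \cite{CJY} passes from $J_n$ to $H_n$ as Arratia does, using a
two-sided estimate for $\pi(x)$ with error $O(x/\log^3x)$. It represents the
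multiplicities of $H_n$ as conditioned geometric variables, embeds these in a
Poisson process, and integrates by parts with Mecke's formula. The two distances
are treated separately, and the Wasserstein bound is carried back to $J_n$ with
second moment estimates. We know of no simpler proof of the theorem in the
literature. The conditioned representation is also the basis of recent work on
harmonic samples \cite{BTJ}.

\smallskip
\noindent\textit{The deletion approach}\\
We remove from $J_n$ one prime factor, chosen with probability proportional to
its logarithm. This changes $\psi$ by a bounded amount. The remaining integer $K$
has the following property: given that $p$ divides $K$ exactly once, $K/p$ has
almost the law of $K$. This follows from a lower bound for $\Pb[K=k]$ alone. It
says that $\psi(K)$ nearly satisfies the Stein identity of a compound Poisson
law. The error depends only on the supremum of the test function, so one estimate
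serves for both distances and absorbs the higher prime powers. The variable
$H_n$, the conditioning, the Poisson process and the second moment estimates are
not needed.

Several ideas are borrowed. The deletion reverses Arratia's insertion of a prime.
Choosing prime factors with logarithmic weights goes back to Bach \cite{Bach} and
Donnelly and Grimmett \cite{DG}. Summing errors of size $\log p/\log n$ by
Mertens' estimate is a step in \cite{CJY}. The compound Poisson identity is that
of Barbour, Chen and Loh \cite{BCL}, and our last step is the usual argument for
a bounded zero bias coupling \cite{GR,Gol,CGS}. What we add is Lemma
\ref{lem:key} and the direct passage from it to the identity \eqref{eq:id}.

\smallskip
We work under the two hypotheses of \cite{CJY}.
\begin{enumerate}
\item[\textbf{(H1)}] $c_1:=\sup_p|\psi(p)|<\infty$.
\item[\textbf{(H2)}] $\displaystyle c_2:=\Big(\sum_p\sum_{j\ge2}
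\Big(1-\frac1p\Big)\frac{\psi(p^j)^2}{p^j}\Big)^{1/2}<\infty$.
\end{enumerate}
In \cite{CJY}, $c_2^2$ is written as $\sum_pp^{-2}\E[\psi(p^{\xi_p+2})^2]$ with
$\Pb[\xi_p=i]=(1-p^{-1})p^{-i}$ for $i\ge0$. This is the same number.

\section{Main Results}

As in \cite{CJY}, put
\[
\mu_n=\sum_{p\le n}\frac{\psi(p)}{p-1},\qquad
\sigma_n^2=\sum_{p\le n}\frac{p\,\psi(p)^2}{(p-1)^2},\qquad
Z_n=\frac{\psi(J_n)-\mu_n}{\sigma_n}.
\]

\begin{Theorem}\label{thm:main}
Let $\psi$ be additive and satisfy \textbf{(H1)} and \textbf{(H2)}. For every
$n\ge2$ with $\sigma_n>0$,
\[
\max\big\{\dk(Z_n,N),\ d_1(Z_n,N)\big\}\le\frac{34c_1+2c_2}{\sigma_n}.
\]
\end{Theorem}

\begin{Remark}
The main theorem of \cite{CJY}, Theorem 2.1 there, assumes also that
$\sigma_n^2\ge3(c_1^2+c_2^2)$, and states that
\begin{align*}
\dk(Z_n,N)&\le\frac{65c_1+66c_2}{\sigma_n}
 +\frac{726c_1^2+116c_1c_2}{\sigma_n^2}+67.4\,\frac{\log\log n}{\log n},\\
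d_1(Z_n,N)&\le\frac{106c_1+2c_2}{\sigma_n}
 +49.3\,\frac{(\log\log n)^{3/2}}{(\log n)^{1/2}}.
\end{align*}
Our bound is at most the first term on each line, so Theorem \ref{thm:main}
implies both inequalities. For $\psi=\omega$ it gives $36/\sigma_n$, where
$\sigma_n^2=\log\log n+O(1)$. This is the rate conjectured by LeVeque.
\end{Remark}

The method also gives the Poisson approximations of \cite[Theorem 2.6]{CJY}.
We write $\dtv$ for the total variation distance.

\begin{Theorem}\label{thm:poisson}
Let $\psi$ be as in Theorem \ref{thm:main}, with values in $\{0,1,2,\dots\}$.
Suppose that $\lambda:=\mu_n>0$, and let $M$ be Poisson with mean $\lambda$. Then
\[
\dk(\psi(J_n),M)\le\frac{17c_1+1.3c_2}{\sqrt\lambda}
+\frac{c_1}{\lambda}\sum_{p\le n}\frac{|\psi(p)-1|}{p}.
\]
If $\psi(p)=1$ for all $p$, then
$\dtv(\psi(J_n),M)\le(18+1.3c_2)/\sqrt\lambda$.
\end{Theorem}

Sections \ref{sec:aux} and \ref{sec:proof} contain the whole proof of Theorem
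\ref{thm:main}. Section \ref{sec:poisson} proves Theorem \ref{thm:poisson}. The
appendix shows that the prime number theorem can be avoided if explicit constants
are not required.

\section{Auxiliary results}\label{sec:aux}

Fix $n\ge2$ and write $J=J_n$, $L=\log n$ and $t=\sqrt L$. The notation
$p^j\exd m$ means that $p^j\mid m$ and $p^{j+1}\nmid m$, and $\|f\|$ is the
supremum norm.

\subsection{Results from number theory}
We quote two inequalities of Rosser and Schoenfeld \cite[(3.16) and (3.24)]{RS}:
\begin{align}
\vartheta(x):=\sum_{p\le x}\log p&\ge x\Big(1-\frac1{\log x}\Big)
 &&(x\ge41),\label{eq:theta}\\
\sum_{p\le x}\frac{\log p}{p}&\le\log x&&(x>1).\label{eq:mertens}
\end{align}
Splitting the primes at $e^t$ and using \eqref{eq:mertens}, we get
\begin{equation}\label{eq:recip}
\sum_{p\le n}\frac1p\le\sum_{2\le m\le e^t}\frac1m
+\frac1t\sum_{p\le n}\frac{\log p}p\le2t.
\end{equation}
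We also use $\sum_pp^{-2}<1/2$ and $\sum_p(p-1)^{-2}\le\pi^2/6$.

\subsection{Deleting one prime factor}
Given $J$, let $Q=r$ with probability $(\log r)/L$ for each prime $r\exd J$.
These probabilities sum to at most $(\log J)/L\le1$. Let $Q=1$ with the remaining
probability, and put $K=J/Q$. Since $Q$ is coprime to $K$ and $K$ divides $J$,
\begin{equation}\label{eq:K}
|\psi(J)-\psi(K)|=|\psi(Q)|\le c_1,\qquad
\Pb[d\mid K]\le\Pb[d\mid J]\le\frac1d\quad(d\in\N).
\end{equation}
For $p\le n$ and $k\in\N$, define
\[
v(k)=\Pb[K=k],\qquad u_p(k)=p\,\Pb[K=pk]\,\one(p\nmid k),\qquad
\Delta_p=\sum_{k\ge1}|u_p(k)-v(k)|.
\]

\begin{Lemma}\label{lem:key}
We have $\sum_{p\le n}\Delta_p/p\le15$.
\end{Lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:Delta}
\Delta_p\le2\Big(\frac1p+\frac{\log p}L+\frac3t\Big),
\end{equation}
because \eqref{eq:mertens} and \eqref{eq:recip} then bound the sum by
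$2(\frac12+1+6)=15$. By \eqref{eq:K}, both $u_p$ and $v$ have total mass at most
one. Hence
\begin{equation}\label{eq:overlap}
\Delta_p\le2-2\sum_{k\ge1}\min\{u_p(k),v(k)\}.
\end{equation}
This proves \eqref{eq:Delta} if $t\le3$, so let $t>3$ and put $y=e^{2t}>41$.

Let $k\le n/y$ and $x=n/k$, so that $x\ge y$. For each prime $r\le x$ not
dividing $k$, the event $\{J=rk,\ Q=r\}$ has probability $(\log r)/(nL)$ and
gives $K=k$. The primes dividing $k$ contribute at most $\log k\le L$ to
$\vartheta(x)$. By \eqref{eq:theta} and the inequality $2t^3\le e^{2t}$,
\begin{equation}\label{eq:lower}
\Pb[K=k,\ Q>1]\ge\frac{\vartheta(x)-L}{nL}
\ge\frac1{kL}\Big(1-\frac1{2t}-\frac{t^2}{e^{2t}}\Big)
\ge\frac{1-1/t}{kL}.
\end{equation}

Now put $z=n/(py)$. If $k\le z$ and $p\nmid k$, then \eqref{eq:lower} applies to
both $k$ and $pk$. Thus $u_p(k)$ and $v(k)$ are both at least $(1-1/t)/(kL)$.
Moreover,
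\[
\sum_{k\le z,\ p\nmid k}\frac1k\ge\Big(1-\frac1p\Big)\sum_{k\le z}\frac1k
\ge\Big(1-\frac1p\Big)\log z,
\]
which is also true for $z<1$. Since $\log z=L-\log p-2t$, we obtain
\[
\sum_{k\ge1}\min\{u_p(k),v(k)\}
\ge\Big(1-\frac1t\Big)\Big(1-\frac1p\Big)\Big(1-\frac{\log p}L-\frac2t\Big)
\ge1-\frac1p-\frac{\log p}L-\frac3t.
\]
Together with \eqref{eq:overlap}, this gives \eqref{eq:Delta}.
\end{proof}

\subsection{Stein's method for normal approximation}
Let $\mathcal H$ consist of the indicators of the half-lines $(-\infty,z]$ and
the $C^2$ functions $h$ with $\|h'\|\le1$ and $h''$ bounded. Every $1$-Lipschitz
function is a uniform limit of functions of the second kind. Hence a bound on
$|\E[h(V)]-\E[h(N)]|$ valid for all $h\in\mathcal H$ bounds both $\dk(V,N)$ and
$d_1(V,N)$. The next lemma is standard.

\begin{Lemma}\label{lem:stein}
For each $h\in\mathcal H$ there is a $1$-Lipschitz function $f$ with $\|f\|\le1$
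such that $f'(x)-xf(x)=h(x)-\E[h(N)]$ for almost every $x$.
\end{Lemma}

\begin{proof}
For indicators this is contained in \cite[Lemma 2.3]{CGS}. For the other
functions, put $Y_s=sx+\sqrt{1-s^2}\,N$ and $f(x)=-\int_0^1\E[h'(Y_s)]\,ds$.
Then $\|f\|\le1$. Gaussian integration by parts gives
\[
f'(x)=-\int_0^1s\,\E[h''(Y_s)]\,ds
=-\int_0^1\frac{s}{\sqrt{1-s^2}}\,\E[Nh'(Y_s)]\,ds,
\]
so $\|f'\|\le\E|N|\le1$. Finally,
$\frac d{ds}\E[h(Y_s)]=x\,\E[h'(Y_s)]-s\,\E[h''(Y_s)]$, and integrating over
$s\in[0,1]$ gives the equation.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textbf{Step I}\\
Let $X=\psi(K)$. We claim that for every bounded $f:\R\to\R$,
\begin{equation}\label{eq:id}
\Big|\E[Xf(X)]-\sum_{p\le n}\frac{\psi(p)}p\,\E[f(X+\psi(p))]\Big|
\le(15c_1+1.3c_2)\|f\|.
\end{equation}
By additivity,
\[
X=\sum_{p\le n}\psi(p)\one(p\exd K)+R,\qquad
R=\sum_{p}\sum_{j\ge2}\psi(p^j)\one(p^j\exd K).
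\]
By \eqref{eq:K} and the Cauchy--Schwarz inequality,
\[
\E|R|\le\sum_p\sum_{j\ge2}\frac{|\psi(p^j)|}{p^j}
\le c_2\Big(\sum_p\frac1{(p-1)^2}\Big)^{1/2}\le1.3c_2.
\]
If $p\nmid k$, then $\psi(pk)=\psi(k)+\psi(p)$. Therefore
\[
\E[\one(p\exd K)f(X)]=\frac1p\sum_{k\ge1}u_p(k)f(\psi(k)+\psi(p)).
\]
Replacing $u_p$ by $v$ turns the right side into $p^{-1}\E[f(X+\psi(p))]$, with
an error of at most $\|f\|\Delta_p/p$. Multiply by $\psi(p)$, sum over $p\le n$
and apply Lemma \ref{lem:key}. This proves \eqref{eq:id}.

\medskip
\noindent\textbf{Step II}\\
We now normalize. Put
\[
W=\frac{X-\mu_n}{\sigma_n},\quad a_p=\frac{\psi(p)}{\sigma_n},\quad
w_p=\frac p{(p-1)^2},\quad \delta=\frac{c_1}{\sigma_n},\quad
\varepsilon=\frac{20c_1+1.3c_2}{\sigma_n},
\]
so that $|a_p|\le\delta$ and $\sum_{p\le n}w_pa_p^2=1$. We have
\[
\sum_p\Big(\Big|w_p-\frac1p\Big|+\Big|w_p-\frac1{p-1}\Big|\Big)
\le\sum_p\frac3{(p-1)^2}<5.
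\]
Apply \eqref{eq:id} to $x\mapsto f((x-\mu_n)/\sigma_n)$. Replace by $w_p$ both
the weight $1/p$ in \eqref{eq:id} and the weight $1/(p-1)$ in $\mu_n$, at a total
cost of at most $5c_1\|f\|$. After division by $\sigma_n$, this gives
\[
\Big|\E[Wf(W)]-\sum_{p\le n}w_pa_p\,\E[f(W+a_p)-f(W)]\Big|\le\varepsilon\|f\|.
\]
Let $U$ be uniform on $[0,1]$, and let $P$ be a random prime with
$\Pb[P=p]=w_pa_p^2$ for $p\le n$. Take $U$, $P$ and $(J,K)$ independent, and set
$T=Ua_P$ and $V=W+T$. Then $|T|\le\delta$ and $\E|T|\le\delta/2$. Also $V$ has a
density, because $a_P\ne0$. For bounded Lipschitz $f$ the last sum equals
$\E[f'(V)]$, so
\begin{equation}\label{eq:zero}
\big|\E[Wf(W)]-\E[f'(V)]\big|\le\varepsilon\|f\|.
\end{equation}
The function $f(x)=\max\{-1,\min\{x,1\}\}$ satisfies $|x|\le xf(x)+\frac14$.
Inserting it in \eqref{eq:zero} shows that
\begin{equation}\label{eq:moment}
\E|W|\le\tfrac54+\varepsilon.
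\end{equation}

\medskip
\noindent\textbf{Step III}\\
By \eqref{eq:K}, $|Z_n-W|\le\delta$. If $\delta>1$, then both distances are at
most $\E|W|+\delta+1\le\varepsilon+4\delta$, which is enough. So assume that
$\delta\le1$.

Let $h\in\mathcal H$, and let $f$ be given by Lemma \ref{lem:stein}. Then
$|Vf(V)-Wf(W)|\le|T|(1+|W|)$. By \eqref{eq:zero}, \eqref{eq:moment} and the
independence of $T$ and $W$,
\[
\big|\E[h(V)]-\E[h(N)]\big|=\big|\E[f'(V)-Vf(V)]\big|
\le\varepsilon+\frac\delta2\Big(\frac94+\varepsilon\Big)
\le\frac32\varepsilon+\frac98\delta.
\]
This bounds both $\dk(V,N)$ and $d_1(V,N)$. Since $|Z_n-V|\le2\delta$ and the
Gaussian density is at most one, replacing $V$ by $Z_n$ adds at most $2\delta$ to
either distance. Finally,
\[
\frac32\varepsilon+\frac98\delta+2\delta
=\frac{33.125\,c_1+1.95\,c_2}{\sigma_n}\le\frac{34c_1+2c_2}{\sigma_n}.
\]
This proves Theorem \ref{thm:main}.\qed

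\begin{Remark}
For the harmonic integer $H_n$ no deletion is needed. Take $J=K=H_n$ and let
$\ell=\sum_{k\le n}1/k$. Then $\Pb[d\mid K]\le1/d$ and
$u_p(k)=v(k)\one(p\nmid k,\ k\le n/p)$. Hence
$\Delta_p\le1/p+(1+\log p)/\ell$, and $\sum_{p\le n}\Delta_p/p\le5/2$.
Steps I--III now give the bound $(15c_1+2c_2)/\sigma_n$ in both distances. This
contains \cite[Theorem 2.4]{CJY}.
\end{Remark}

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

We use two standard facts \cite[Lemma 1.1.1 and Proposition A.2.7]{BHJ}. First,
for each set $A$ of nonnegative integers, the equation
$\lambda f(j+1)-jf(j)=\one(j\in A)-\Pb[M\in A]$ has a solution with
$\|f\|\le\lambda^{-1/2}$ and $|f(j+1)-f(j)|\le1/\lambda$. Second,
$\max_j\Pb[M=j]\le\lambda^{-1/2}$.

Insert this $f$ in \eqref{eq:id}. Since
$0\le\lambda-\sum_{p\le n}\psi(p)/p\le c_1$ and
$|f(X+\psi(p))-f(X+1)|\le|\psi(p)-1|/\lambda$, we get
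\begin{equation}\label{eq:tv}
\dtv(X,M)\le\frac{16c_1+1.3c_2}{\sqrt\lambda}
+\frac{c_1}\lambda\sum_{p\le n}\frac{|\psi(p)-1|}p.
\end{equation}
Here $c_1$ is an integer and $X\le\psi(J)\le X+c_1$. Passing from $X$ to
$\psi(J)$ therefore adds at most $c_1/\sqrt\lambda$ to the Kolmogorov distance.
This proves the first bound.

Now let $\psi(p)=1$ for all $p$. We may assume that $\lambda>18^2$, since the
second bound is trivial otherwise. By \eqref{eq:recip}, $\lambda\le2t+1$, so
$t>3$. Summing \eqref{eq:lower} over $k\le n/y$ gives
$\Pb[Q>1]\ge(1-1/t)(1-2/t)$. Hence
\[
\Pb[\psi(J)\ne X+1]=\Pb[Q=1]\le\frac3t\le\frac6{\lambda-1}\le\frac1{\sqrt\lambda}.
\]
By unimodality, $\dtv(M+1,M)=\max_j\Pb[M=j]\le\lambda^{-1/2}$. Adding these two
errors to \eqref{eq:tv} gives the second bound.\qed

\appendix
\section{Avoiding the prime number theorem}

Inequality \eqref{eq:theta} rests on the prime number theorem. We show that
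Theorem \ref{thm:main}, with a bound $C(c_1+c_2)/\sigma_n$ for an absolute
constant $C$, needs only the bound $\vartheta(x)=O(x)$, Mertens' estimate
$\sum_{p\le x}(\log p)/p=\log x+O(1)$, and Selberg's elementary formula
\cite{Sel}
\begin{equation}\label{eq:selberg}
\sum_{r\le x}\log^2r+\sum_{rr'\le x}\log r\log r'=2x\log x+O(x).
\end{equation}
The second sum is over ordered pairs of primes.

Given $J$, take two independent copies $Q,Q'$ of the deleted factor, and redefine
$K=J/\operatorname{lcm}(Q,Q')$. Then \eqref{eq:K} holds with the bound
$|\psi(J)-\psi(K)|\le2c_1$. By Section \ref{sec:proof}, it is enough to show that
$\sum_{p\le n}\Delta_p/p=O(1)$. As $\Delta_p\le2$, we may assume that $n\ge16$.

Let $x=n/k\ge L^2$. Then $nL^2\,\Pb[K=k]$ is at least the left side of
\eqref{eq:selberg} with two kinds of terms removed: those with $r=r'$, and those
involving a prime divisor of $k$. The removed terms sum to at most
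\[
\sum_{r\le\sqrt x}\log^2r+L^2+2\sum_{r\mid k}\vartheta(x/r)\log r=O(x\log L),
\]
because $\sum_{r\mid k}(\log r)/r\le\sum_{r\le L}(\log r)/r+(\log k)/L$. So there
is an absolute constant $B\ge2$ such that, with $y=L^B$,
\[
\Pb[K=k]\ge\frac{2\log(n/(yk))}{kL^2}\qquad(k\le n/y).
\]
Put $z=n/(py)$ and $b(k)=2\log(z/k)/(kL^2)$. For $k\le z$ with $p\nmid k$, both
$u_p(k)$ and $v(k)$ are at least $b(k)$. The function $b$ decreases on $[1,z]$,
and $b(pk)\le b(k)/p$. If $z\ge1$, it follows that
\[
\sum_{k\ge1}\min\{u_p(k),v(k)\}\ge\Big(1-\frac1p\Big)\int_1^zb(s)\,ds
=\Big(1-\frac1p\Big)\frac{\log^2z}{L^2}\ge1-\frac1p-\frac{2\log(py)}L.
\]
By \eqref{eq:overlap}, $\Delta_p\le2/p+4\log(py)/L$, and this bound is trivial if
$z<1$. Mertens' estimate gives $\sum_{p\le n}1/p=O(\sqrt L)$, as in
\eqref{eq:recip}. We conclude that
$\sum_{p\le n}\Delta_p/p=O(1+(\log L)/\sqrt L)=O(1)$.

\end{document}
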